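\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\YD}{YD}
\DeclareMathOperator{\gr}{gr}

\title{Pointed Hopf actions on division algebras, without root vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Negron showed that five families of finite-dimensional pointed Hopf algebras act inner faithfully on central simple division algebras. We give a short and elementary proof of their theorem. A single construction, based on Feigin's homomorphisms to skew polynomial rings, handles bosonizations of finite Cartan type, small quantum groups and generalized small quantum groups. It makes no use of PBW bases, cocycle deformations or quantum function algebras. We also record a $72$-dimensional pointed Hopf algebra which has no such action.
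\end{abstract}

\maketitle

\section{Introduction}

This paper is about actions of finite-dimensional Hopf algebras on central simple division algebras, that is, on division algebras over $\C$ which are finite over their centers. An action is a module algebra structure, and it is \emph{inner faithful} if no nonzero Hopf ideal acts by zero. Cuadra and Etingof asked which Hopf algebras have such an action \cite[Question 1.1]{CE}. Inner faithful actions on fields are known to be rare \cite{EW}. Our purpose is to give a simpler proof of the following result of Etingof and Negron.

\begin{theorem}[{\cite[Theorem 1.1]{EN}}]\label{thm:main}
Each Hopf algebra below acts inner faithfully on some central simple division algebra.
\begin{enumerate}
\item $B(V)\rtimes G$, for $V$ of finite Cartan type and $G$ finite abelian.
\item The small quantum group $u_q(\mathfrak g)$, for $\mathfrak g$ semisimple.
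\item $u(\mathcal D,\lambda,\mu)$, whenever its skew primitives tensor generate the representations of its group of grouplikes.
\item The generalized Taft algebra $T(n,m,\alpha)$, for $m\mid n$ and $\alpha\in\C$.
\item The $64$-dimensional algebra $B(V)\rtimes\Z/4\Z$, where $V$ has braiding matrix $\left[\begin{smallmatrix}-1&\sqrt{-1}\\-1&\sqrt{-1}\end{smallmatrix}\right]$.
\end{enumerate}
\end{theorem}

In (2) and (3) we follow the conventions of \cite{AS10,EN}: the relevant roots of unity have odd order, prime to $3$ in type $G_2$. In (1) we do not need this restriction.

The substance of the theorem is in (1)--(3). The proof in \cite{EN}, which is the only one we know of, starts from the algebra defined by the quantum Serre relations. It relies on the PBW basis of that algebra, on the De Concini--Kac degeneration \cite{DK}, and on the theorem that the powers of the root vectors generate a skew central Hopf subalgebra \cite{AS10}. Part (3) also needs the realization of $u(\mathcal D,\lambda,\mu)$ as a cocycle deformation. Part (2) is proved separately, from the structure theory of the quantum function algebra $\mathcal O_q(\mathbb G)$.

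We use none of these results. Instead we divide the tensor algebra by the common kernel of all Feigin homomorphisms. The quotient $U$ is a domain because the targets are skew polynomial rings. One identity in rank two shows that these homomorphisms send the coinvariants of $U\to B(V)$ to polynomials in the $N$-th powers of the variables, where skew centrality is evident. Parts (1)--(3) then become cases of one statement, Theorem~\ref{thm:cartan}. Apart from the standard description of the Hopf algebras themselves, we quote only two general facts about Hopf algebras, both from the textbook \cite{Mo}. We do not revisit the Hopf--Galois properties that are also studied in \cite{EN}.

Several ideas come from earlier work. From \cite{EN} we keep the plan of acting by skew commutators through a pre-Nichols algebra, the extra variables which make the grouplikes act faithfully, and the algebras used for (4) and (5). Feigin's homomorphisms, and their expansion in divided powers, are studied for generic $q$ by Berenstein \cite{Be}. Our $U$ stands in for the De Concini--Kac algebra and for Angiono's distinguished pre-Nichols algebra \cite{An}, whose duality with divided power algebras is treated in \cite{AAR}. The rank two identity is a higher order Serre relation of Lusztig \cite[Chapter 7]{Lu}. We use it to prove a form of the normality statement behind the quantum Frobenius map (cf.\ \cite{Le}). The algebra $W$ of Section~\ref{sect:qg} is a variant of Kashiwara's boson algebra \cite{Ka} and of the cleft objects of Masuoka \cite{Ma}.

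The last subsection is not needed for Theorem~\ref{thm:main}. It shows that the Cartan hypothesis cannot simply be dropped.

\tableofcontents

\section{Preliminaries}

\subsection{Conventions}

We work over $\C$. Fix a finite abelian group $G$, with character group $G^\vee$, and a Yetter--Drinfeld module $V\in\YD(G)$. Choose a basis $x_1,\dots,x_\theta$ with $x_i$ of degree $g_i\in G$ and character $\chi_i\in G^\vee$. Put $q_{ij}=\chi_j(g_i)$. We always assume $q_{ii}\ne1$, and write $N_i$ for the order of $q_{ii}$.

The tensor algebra $TV$ is a Hopf algebra in $\YD(G)$ with the $x_i$ primitive. We write its coproduct as $\Delta(u)=u^{(1)}\ot u^{(2)}$. It is $\Z^\theta$-graded by $\deg x_i=\alpha_i$, and \emph{homogeneous} refers to this grading. A homogeneous $u$ has a $G$-degree $g_u$. Tensor products of algebras in $\YD(G)$ are braided: $(a\ot b)(a'\ot b')=a(g_b\cdot a')\ot bb'$. The Nichols algebra is $B(V)=TV/I(V)$, where the Hopf ideal $I(V)$ is the largest graded coideal in $\bigoplus_{n\geq2}V^{\ot n}$. See \cite{AS02} for these notions.

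Every Hopf algebra $H$ in Theorem~\ref{thm:main} is a \emph{lifting} of some $B(V)\rtimes G$ \cite{AS98,AS10}. That is, $H$ is a quotient of $TV\rtimes G$, and $\gr H=B(V)\rtimes G$ for the coradical filtration. In particular, the $(g,1)$-skew primitives of $H$ are spanned by $1-g$ and the $x_i$ with $g_i=g$.

\subsection{Skew commutators}

Let $G$ act on an algebra $A$. An extension to an action of $TV\rtimes G$ is a choice of operators $x_i$ with
\[
x_i\cdot(ab)=(x_i\cdot a)b+(g_i\cdot a)(x_i\cdot b),\qquad gx_ig^{-1}=\chi_i(g)x_i .
\]
The elements of $A$ killed by a Hopf ideal form a subalgebra, so such relations can be checked on generators of $A$.

Given $c_i\in A$ with $g\cdot c_i=\chi_i(g)c_i$, we may take
\[
x_i\cdot a=[c_i,a]:=c_ia-(g_i\cdot a)c_i .
\]
This is the adjoint action along the map $TV\rtimes G\to A\rtimes G$, $x_i\mapsto c_i$. Hence any Hopf ideal in the kernel of that map acts by zero. The usual identity $ha=(h_1\cdot a)h_2$ for adjoint actions reads
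\begin{equation}\label{eq:adj}
ua=\big(u^{(1)}\cdot(g_{u^{(2)}}\cdot a)\big)\,u^{(2)}\qquad(u\in TV,\ a\in A),
\end{equation}
where factors in a product are evaluated at the $c_i$. Note also that these operators $x_i$ kill every central $G$-invariant element of $A$.

\subsection{Division algebras and faithfulness}

\begin{lemma}\label{lem:crit}
Let a lifting $H$ of $B(V)\rtimes G$ act on a domain $A$. Suppose that $A$ is a finite module over a central subalgebra $C$ of $H$-invariants, that $G$ acts faithfully, and that the $x_i$ act by linearly independent operators. Then $H$ acts inner faithfully on the central simple division algebra $A\ot_C\Frac(C)$.
\end{lemma}

\begin{proof}
The localization is a finite-dimensional domain over a field, hence a division algebra. The action is $C$-linear, so it extends.

A nonzero Hopf ideal in a pointed Hopf algebra contains a nonzero $(g,1)$-skew primitive for some $g$. This follows from \cite[Theorems 5.3.1 and 5.4.1]{Mo}; see also \cite[Section 2]{CG}. So suppose that $b(1-g)+\sum_{g_i=g}b_ix_i$ acts by zero. Conjugation by $g$ fixes $1-g$ and scales each of these $x_i$ by $q_{ii}\neq1$. Thus $b(1-g)$ and $\sum b_ix_i$ act by zero separately, and both vanish by hypothesis.
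\end{proof}

\subsection{Kernels of Hopf projections}

\begin{theorem}[Kreimer--Takeuchi \cite{KT}, {\cite[Theorem 8.3.1]{Mo}}]
Let $H$ be a finite-dimensional Hopf algebra and $E$ a right $H$-comodule algebra with coinvariants $R$. If the map $E\ot_RE\to E\ot H$, $a\ot b\mapsto ab_0\ot b_1$, is surjective, then it is bijective.
\end{theorem}

\begin{corollary}\label{cor:KT}
Let $\pi:E\to H$ be a surjection of Hopf algebras with $H$ finite-dimensional, and put $R=\{r\in E: r_1\ot\pi(r_2)=r\ot1\}$. Then $\ker\pi=R^+E$, where $R^+=R\cap\ker\epsilon$.
\end{corollary}

\begin{proof}
The map $a\ot b\mapsto ab_1\ot b_2$ is a bijection of $E\ot E$. So the map in the theorem is surjective, hence bijective. Applying $\C\ot_E-$ gives $E/R^+E\cong H$.
\end{proof}

\section{Actions of generalized Taft algebras}

Let $m\mid n$ and let $q$ be a primitive $m$-th root of unity. The algebra $T(n,m,\alpha)$ is generated by a grouplike $g$ and a $(g,1)$-skew primitive $x$, with relations $g^n=1$, $gx=qxg$ and $x^m=\alpha(1-g^m)$.

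Suppose $g$ is an automorphism of an algebra $A$ and $g\cdot c=qc$. The operator $[c,-]$ is the sum of $X:a\mapsto ca$ and $Y:a\mapsto-(g\cdot a)c$, and $YX=qXY$. The $q$-binomial theorem gives $(X+Y)^m=X^m+Y^m$. Since $(-1)^mq^{m(m-1)/2}=-1$, this says
\begin{equation}\label{eq:power}
[c,-]^m(a)=c^ma-(g^m\cdot a)c^m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Fix a primitive $n$-th root of unity $\zeta$ and put $s=n/m$. We first find a commutative domain $F$, an element $c\in F$, and commuting automorphisms $\sigma,g$ of $F$ such that
\[
\sigma^n=g^m=\id,\qquad g(c)=qc,\qquad \sigma(y)=\zeta^my\quad\text{for }y=c^m-\alpha,
\]
with $F$ finite over $\C[y]$. If $\alpha=0$, take $F=\C[c]$ and $\sigma(c)=\zeta c$. If $\alpha\neq0$, take
\[
F=\C[y,\,c_j: j\in\Z/s\Z]\big/(c_j^m-\alpha-\zeta^{mj}y),
\]
with $c=c_0$, $\sigma(c_j)=c_{j+1}$ and $g(c_j)=qc_j$. This algebra is free over $\C[y]$. It is a domain by Kummer theory, because the $\alpha+\zeta^{mj}y$ are pairwise non-associate primes of $\C[y]$.

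Let $A=F[t;\sigma]$, with $ft=t\sigma(f)$. Put $g\cdot t=\zeta t$, and let $x$ act as $[c,-]$. We have $ya=(g^m\cdot a)y$ for $a\in F$ and for $a=t$, hence for all $a\in A$. Now \eqref{eq:power} gives $x^m\cdot a=\alpha(a-g^m\cdot a)$, so $T(n,m,\alpha)$ acts.

The domain $A$ is finite over the central invariant subalgebra $\C[y^n,t^n]$, and $g$ acts with order $n$. If $m>1$ then $x\cdot c=(1-q)c^2\ne0$. If $m=1$ then $T(n,m,\alpha)$ is a group algebra and $V=0$. In both cases Lemma~\ref{lem:crit} applies.
\end{proof}

\section{A pre-Nichols algebra in finite Cartan type}\label{sect:pre}

In this section $V$ is of \emph{finite Cartan type}: each $q_{ij}q_{ji}$ is a power of $q_{ii}$, and $B(V)$ is finite-dimensional. We construct an algebra $U$ with the following properties.

\begin{proposition}\label{prop:U}
There are a $\Z^\theta$-graded Hopf algebra $U=TV/K$ in $\YD(G)$, with $K\subset I(V)$, and a graded subalgebra $Z\subset U$, such that:
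\begin{enumerate}
\item[(a)] $U$ is a domain, as is any braided tensor product of such algebras.
\item[(b)] Every homogeneous $0\neq z\in Z$ has degree in $\bigoplus_i\Z N_i\alpha_i$, and satisfies $zu=(g_z\cdot u)z$ for all $u\in U$.
\item[(c)] $\Delta(Z)\subset Z\ot U$.
\item[(d)] The kernel of $U\to B(V)$ lies in $Z^+U$.
\end{enumerate}
\end{proposition}

\subsection{Feigin homomorphisms}

For a word $\bi=(i_1,\dots,i_n)$ in $\{1,\dots,\theta\}$, consider the skew polynomial ring
\[
S_\bi=\C\langle t_1,\dots,t_n\rangle/(t_lt_k-q_{i_li_k}t_kt_l:\ k<l)
\]
and the algebra map
\[
\varphi_\bi:TV\to S_\bi,\qquad x_j\mapsto\sum_{k:\,i_k=j}t_k .
\]
Give $t_k$ the degree and character of $x_{i_k}$. For a concatenation $\bi\bj$ of words we then have $S_{\bi\bj}=S_\bi\ot S_\bj$ and
\begin{equation}\label{eq:concat}
\varphi_{\bi\bj}=(\varphi_\bi\ot\varphi_\bj)\Delta,
\end{equation}
since both sides are algebra maps which agree on $V$.

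Let $e_i^{(a)}$ be the functional on $TV$ which takes the coefficient of the monomial $x_i^a$, and put $e_i=e_i^{(1)}$. Let $L$ be the algebra generated by all the $e_i^{(a)}$ under convolution. By \eqref{eq:concat},
\begin{equation}\label{eq:coeff}
\varphi_\bi(u)=\sum_{a_1,\dots,a_n\geq0}\big(e_{i_1}^{(a_1)}\cdots e_{i_n}^{(a_n)}\big)(u)\;t_1^{a_1}\cdots t_n^{a_n}.
\end{equation}
Define
\[
K=\bigcap_\bi\ker\varphi_\bi=L^\perp,\qquad U=TV/K .
\]
The first description shows that $K$ is a graded ideal. The second shows that it is a coideal with no elements of total degree $\le1$. So $K\subset I(V)$, and $U$ is a connected graded bialgebra, hence a Hopf algebra, in $\YD(G)$. Its graded dual is $L$.

Finally, let $P_\bi\subset S_\bi$ be the subalgebra generated by the powers $t_k^{N_{i_k}}$, and put
\[
Z=\{z\in U:\ \varphi_\bi(z)\in P_\bi\text{ for all }\bi\}.
\]

\subsection{The rank two identity}

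\begin{lemma}\label{lem:serre}
For $i\neq j$ and $n\geq N_i$ there are nonzero scalars $\gamma_0,\dots,\gamma_n$ with
\[
\sum_{a+b=n}\gamma_b\,e_i^{(a)}e_je_i^{(b)}=0 .
\]
\end{lemma}

\begin{proof}
Write $t,s$ for the generators of $S_{(i,j)}$. Let the generators $t_1,t_2,t_3$ of $S_{(i,j,i)}$ act on $S_{(i,j)}$ by
\[
t_1:f\mapsto tf,\qquad t_2:f\mapsto sf,\qquad t_3:f\mapsto-(g_i\cdot f)t .
\]
These operators satisfy the three defining relations. Moreover $t_1^at_2t_3^b$ sends $1$ to $\gamma_bt^{a+b}s$, where $\gamma_b=(-1)^bq_{ii}^{b(b-1)/2}q_{ji}^b$.

By \eqref{eq:coeff}, it is therefore enough to show that $\varphi_{(i,j,i)}(x_i^cx_jx_i^d)$ kills $1$ whenever $c+d=n$. Now $x_i$ acts as $t_1+t_3=[t,-]$, which kills $1$. This settles the case $d>0$. For $d=0$ we get
\[
[t,-]^n(s)=\prod_{k=0}^{n-1}(1-q_{ii}^kq_{ij}q_{ji})\;t^ns .
\]
One factor vanishes, because $q_{ij}q_{ji}$ is a power of $q_{ii}$ and $n\geq N_i$.
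\end{proof}

\begin{lemma}\label{lem:ideal}
The left ideal $M=\sum_jLe_j$ of $L$ is two-sided, and it contains $e_i^{(n)}$ whenever $N_i\nmid n$.
\end{lemma}

\begin{proof}
Expanding $\varphi_{(i,i)}(x_i^n)=(t_1+t_2)^n$ gives
\[
e_ie_i^{(n-1)}=e_i^{(n-1)}e_i=(1+q_{ii}+\dots+q_{ii}^{n-1})\,e_i^{(n)} .
\]
This proves the second claim, and shows that $e_ie_i^{(n)}\in M$ for all $n$. It remains to show that $e_je_i^{(n)}\in M$ for $j\ne i$, which we do by induction on $n$. The case $n=0$ is trivial, and for $0<n<N_i$ we already have $e_i^{(n)}\in M$. For $n\geq N_i$, Lemma~\ref{lem:serre} writes $e_je_i^{(n)}$ as a combination of the $e_i^{(a)}\big(e_je_i^{(b)}\big)$ with $b<n$, and these lie in $M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:U}}

\begin{proof}[Proof]
(a) Setting variables to zero shows that $\ker\varphi_{\bi\bj}\subset\ker\varphi_\bi\cap\ker\varphi_\bj$. So, given a finite-dimensional subspace of $U$, some $\varphi_\bi$ is injective on it. In particular, any two nonzero elements of $U$ have nonzero images in one domain $S_\bi$, and their product is nonzero. For a braided tensor product, argue in the same way with the maps $\varphi_{\bi_1}\ot\dots\ot\varphi_{\bi_r}$, whose targets are again skew polynomial rings.

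(b) The claim on degrees holds in every $P_\bi$, hence in $Z$. Put $N=N_{i_k}$. We have $t_k^Nt_l=q_{i_ki_l}^Nt_lt_k^N$ for all $l$. For $l<k$ this is the defining relation, for $l=k$ it holds as $q_{i_ki_k}^N=1$, and for $l>k$ it holds as $(q_{i_ki_l}q_{i_li_k})^N=1$. So every homogeneous $p\in P_\bi$ satisfies $pf=(g_p\cdot f)p$ for all $f\in S_\bi$. Hence $zu-(g_z\cdot u)z$ is killed by every $\varphi_\bi$.

(c) For $z\in Z$, \eqref{eq:concat} gives $(\varphi_\bi\ot\varphi_\bj)\Delta(z)\in P_\bi\ot S_\bj$ for all $\bi,\bj$. Taking coefficients in the second factor, we get $(\id\ot\ell)\Delta(z)\in Z$ for every $\ell\in L$. This suffices, as $L$ is the graded dual of $U$.

(d) Apply Corollary~\ref{cor:KT} to $\pi:U\rtimes G\to B(V)\rtimes G$. Projecting further to $\C G$ shows that the coinvariants $R$ lie in $U$. So the kernel of $U\to B(V)$ is $R^+U$, and each $r\in R$ satisfies $(\id\ot\pi)\Delta(r)=r\ot1$. It is enough to show that $R\subset Z$.

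Since $e_j$ factors through $\pi$, we have $(\ell e_j)(r)=\ell(r)e_j(1)=0$ for all $\ell\in L$. Thus $M$ vanishes on $r$. By Lemma~\ref{lem:ideal}, the product $e_{i_1}^{(a_1)}\cdots e_{i_n}^{(a_n)}$ lies in $M$ unless $N_{i_k}\mid a_k$ for every $k$. Now \eqref{eq:coeff} gives $\varphi_\bi(r)\in P_\bi$.
\end{proof}

\section{Actions of Cartan type algebras and quantum groups}\label{sect:qg}

\subsection{The algebras $u(\mathcal D,\lambda,\mu)$}

We recall what we need from \cite[Introduction and Sections 4--5]{AS10}. The datum $\mathcal D$ provides a $V$ of finite Cartan type with all $N_i$ odd. Its indices are partitioned into \emph{blocks} $J_1,\dots,J_r$, the components of the Dynkin diagram, and $N_i$ is constant on each block. Write $V_s$ for the span of the $x_i$ with $i\in J_s$. For $i,j$ in different blocks we have $q_{ij}q_{ji}=1$, and there are scalars $\lambda_{ij}=-q_{ij}\lambda_{ji}$ which vanish unless $\chi_i\chi_j=1$.

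The algebra $u(\mathcal D,\lambda,0)$ is the quotient of $TV\rtimes G$ by the ideals $I(V_s)$ and the linking relations
\begin{equation}\label{eq:link}
x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)\qquad(i,j\text{ in different blocks}).
\end{equation}
The general $u(\mathcal D,\lambda,\mu)$ has one further parameter $\mu_\beta$ for each positive root $\beta=\sum n_i\alpha_i$. Put $g_\beta=\prod g_i^{n_i}$ and $\chi_\beta=\prod\chi_i^{n_i}$, and let $N$ be the value of $N_i$ on the block of $\beta$. All we need to know is that $\mu_\beta=0$ unless $\chi_\beta^N=1$ and $g_\beta^N\neq1$.

If $\lambda_{ij}\neq0$, then $\chi_j=\chi_i^{-1}$, so that
\begin{equation}\label{eq:linked}
q_{ik}=q_{ki}^{-1}=q_{kj}\qquad\text{for all $k$ outside the block of $i$.}
\end{equation}
Taking $k=j$ gives $q_{jj}=q_{ij}=q_{ii}^{-1}$, and so $N_i=N_j$.

\begin{theorem}\label{thm:cartan}
Let $H$ be either
\begin{enumerate}
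\item[(i)] $B(V)\rtimes G$, with $V$ of finite Cartan type, or
\item[(ii)] $u(\mathcal D,\lambda,0)$, with $(g_ig_j)^{N_i}=1$ whenever $\lambda_{ij}\neq0$.
\end{enumerate}
Then $H$ acts inner faithfully on a central simple division algebra.
\end{theorem}

In case (i) we regard all indices as forming one block, so that there are no linking relations. The proof is in Section~\ref{sect:proof}. We first deduce parts (1)--(3) of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Part (1) is case (i).

For (2), let $q$ have order $N$. The algebra $u_q(\mathfrak g)$ is the basic example of a $u(\mathcal D,\lambda,0)$ \cite{AS02,AS10}. The diagram is two copies of that of $\mathfrak g$, the skew primitives are $x_i=E_i$ and $x_{i'}=K_iF_i$, and $i$ is linked only to $i'$. Here $g_i=g_{i'}=K_i$, $N_i=N$ and $K_i^N=1$, so case (ii) applies.

In (3) the hypothesis says that the $\chi_k$ generate $G^\vee$. Suppose that $\beta=\sum n_i\alpha_i$ involves only indices with $N_i=N$, and that $\chi_\beta^N=1$. For every $k$,
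\[
\chi_k(g_\beta^N)=\big(\chi_k(g_\beta)\chi_\beta(g_k)\big)^N=\prod_i(q_{ik}q_{ki})^{Nn_i}=1,
\]
and so $g_\beta^N=1$. Taking $\beta$ to be a positive root shows that $\mu=0$. Taking $\beta=\alpha_i+\alpha_j$ with $\lambda_{ij}\ne0$ shows that case (ii) applies.
\end{proof}

\subsection{Linking the blocks}

Let $U_s=TV_s/K_s$ and $Z_s$ be given by Proposition~\ref{prop:U} for $V_s$. Write $c_i$ for the image of $x_i$ in $U_s$. Let $W$ be the free product of $U_1,\dots,U_r$, modulo the relations
\begin{equation}\label{eq:weyl}
c_ic_j-q_{ij}c_jc_i=\lambda_{ij}\qquad(i,j\text{ in different blocks}).
\end{equation}
The group $G$ acts on $W$ by $g\cdot c_i=\chi_i(g)c_i$.

\begin{lemma}\label{lem:W}
Multiplication $U_1\ot\dots\ot U_r\to W$ is bijective. Consequently, for the filtration by word length, $\gr W$ is the braided tensor product of the $U_s$, and $W$ is a domain.
\end{lemma}

\begin{proof}
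Surjectivity is clear from \eqref{eq:weyl}. For injectivity we induct on $r$. Let $W'$ be the algebra attached to the first $r-1$ blocks. For $i\in J_r$, let $D_i$ be the $(g_i,1)$-skew derivation of $T(V_1\oplus\dots\oplus V_{r-1})$ with $D_i(x_j)=\lambda_{ij}$. We check that $D_i$ descends to $W'$.

On $TV_s$ the operator $\partial_j=(e_j\ot\id)\Delta$ satisfies $\partial_j(x_ku)=\delta_{jk}u+q_{kj}x_k\partial_j(u)$. By \eqref{eq:linked}, $D_i$ restricts to $\sum_{j\in J_s}\lambda_{ij}\partial_j$ there, so it preserves the coideal $K_s$. For $j,k$ in different blocks,
\[
D_i(x_jx_k-q_{jk}x_kx_j-\lambda_{jk})=\lambda_{ij}(1-q_{ik}q_{jk})x_k+\lambda_{ik}(q_{ij}-q_{jk})x_j ,
\]
and both terms vanish by \eqref{eq:linked}. So $D_i$ descends.

Since $\lambda_{ij}\neq0$ forces $\chi_i\chi_j=1$, we have $gD_ig^{-1}=\chi_i(g)D_i$. Thus the $D_i$ define an action of $TV_r\rtimes G$ on $W'$. Elements of $TV_r$ of degree $\geq2$ kill the generators of $W'$, so the Hopf ideal $K_r$ acts by zero. We may therefore form the smash product $W'\#U_r\subset W'\#(U_r\rtimes G)$. It equals $W'\ot U_r$ as a vector space, and \eqref{eq:weyl} holds in it. So it receives a map from $W$, and the composite $U_1\ot\dots\ot U_r\to W\to W'\ot U_r$ is bijective by induction.

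The description of $\gr W$ follows, and $\gr W$ is a domain by Proposition~\ref{prop:U}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cartan}}\label{sect:proof}

\begin{proof}[Proof]
\emph{The algebra.} For each $\nu\in G^\vee$ choose roots of unity $\kappa_i(\nu)$ with
\[
\kappa_i(\nu)^{N_i}=\nu(g_i)^{N_i},\qquad\text{and}\qquad\kappa_i(\nu)\kappa_j(\nu)=1\ \text{ if }\lambda_{ij}\ne0 .
\]
In case (i), take $\kappa_i(\nu)=\nu(g_i)$. In case (ii), the numbers $\nu(g_i)^{N_i}$ and $\nu(g_j)^{N_j}$ are mutually inverse when $\lambda_{ij}\neq0$. So it suffices to extract $N_i$-th roots by a rule which commutes with inversion, and such a rule exists because $N_i$ is odd.

The rescalings $c_i\mapsto\kappa_i(\nu)c_i$ are commuting automorphisms of $W$. Let $A$ be the skew polynomial ring over $W$ in commuting variables $w_\nu$, for $\nu\in G^\vee$, with
\[
c_iw_\nu=\kappa_i(\nu)w_\nu c_i,\qquad g\cdot w_\nu=\nu(g)w_\nu .
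\]
Then $A$ is a domain on which $G$ acts faithfully. Let $x_i$ act on $A$ as $[c_i,-]$.

\emph{The relations of $H$.} For $i,j$ in different blocks, expanding and using $q_{ij}q_{ji}=1$ gives
\[
(x_ix_j-q_{ij}x_jx_i)\cdot a=(c_ic_j-q_{ij}c_jc_i)a-(g_ig_j\cdot a)(c_ic_j-q_{ij}c_jc_i).
\]
So \eqref{eq:weyl} implies \eqref{eq:link}.

Now fix a block $J_s$. The action of $TV_s$ factors through $U_s$. For homogeneous $z\in Z_s^+$, equation \eqref{eq:adj} and Proposition~\ref{prop:U}(c) give
\begin{equation}\label{eq:z}
za-(g_z\cdot a)z=z\cdot a+\sum\big(z'\cdot(g_{z''}\cdot a)\big)z'',
\end{equation}
where the $z'\in Z_s^+$ are homogeneous of smaller total degree than $z$. We claim that
\begin{equation}\label{eq:central}
za=(g_z\cdot a)z\qquad\text{for all }a\in A .
\end{equation}
It is enough to check this on generators.
\begin{itemize}
\item For $a=c_k$ with $k\in J_s$, it is Proposition~\ref{prop:U}(b).
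\item For $a=w_\nu$, it follows from the choice of $\kappa_i(\nu)$, since $\deg z\in\bigoplus\Z N_i\alpha_i$.
\item For $a=c_k$ with $k\notin J_s$, each $x_i$ with $i\in J_s$ sends $a$ to the scalar $\lambda_{ik}$. As $Z_s^+$ lies in total degrees $\geq2$, the right side of \eqref{eq:z} vanishes.
\end{itemize}
This proves \eqref{eq:central}. By \eqref{eq:z} and induction on the degree of $z$, it follows that $Z_s^+$ acts by zero on $A$. By Proposition~\ref{prop:U}(d), so does $I(V_s)$. Hence $H$ acts on $A$.

\emph{Finiteness.} By Proposition~\ref{prop:U}(d), the graded right ideal $Z_s^+U_s$ has finite codimension in $U_s$. It thus contains all components of large degree, and so it is generated by finitely many homogeneous elements of $Z_s^+$. Let $z_1,\dots,z_m$ be these elements, for all blocks together. By induction on degree, each $U_s$ is spanned by a finite set of homogeneous elements multiplied on the left by monomials in the $z_k$. By Lemma~\ref{lem:W} and \eqref{eq:central}, $A$ is then a finite module over the subalgebra generated by the $z_k$ and the $w_\nu$. These generators commute up to scalars.

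Let $p$ be a common multiple of $|G|$ and the orders of the $\kappa_i(\nu)$. The elements $z_k^p$ and $w_\nu^p$ are central and $G$-invariant, hence $H$-invariant, and $A$ is finite over the subalgebra they generate.

\emph{Faithfulness.} Suppose $\sum b_ix_i$ acts by zero. Then $\sum_ib_i[c_i,c_k]=0$ in $\gr W$ for each $k$. The component of degree $2\alpha_k$ is $b_k(1-q_{kk})c_k^2$, so $b_k=0$. Lemma~\ref{lem:crit} now completes the proof.
\end{proof}

\section{Two non-Cartan examples}

\subsection{The $64$-dimensional algebra}

Put $\xi=\sqrt{-1}$. Here $G=\langle g\rangle$ has order $4$, and $g_1=g_2=g$, $\chi_1(g)=-1$, $\chi_2(g)=\xi$. As in \cite{EN} we act on a quantum plane. Our coordinates are chosen so that no presentation of $B(V)$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
Let $A=\C\langle a,b\rangle/(ba-\xi ab)$, and set
\[
g\cdot a=-\xi a,\quad g\cdot b=\xi b,\qquad x_1\cdot a=0,\quad x_1\cdot b=a,\qquad x_2\cdot a=1,\quad x_2\cdot b=0 .
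\]
The skew derivations $x_1$ and $x_2$ send $ba-\xi ab$ to $a^2-a^2$ and $\xi b-\xi b$. So these formulas define an action of $TV\rtimes G$.

The degree two part of $I(V)$ is the kernel of the identity plus the braiding. This kernel is $\C x_1^2$, because $q_{22}\neq-1$ and $q_{12}q_{21}\neq1$. Both $a$ and $b$ are killed by $x_1^2$ and by all words of length $\geq3$. Hence $I(V)$ acts by zero on $A$.

The central subalgebra $\C[a^4,b^4]$ is invariant, since
\[
x_2\cdot a^4=\sum_{k=0}^3(-\xi)^ka^3=0,\qquad x_1\cdot b^4=\sum_{k=0}^3(-1)^kab^3=0 .
\]
The group acts faithfully and $x_1,x_2$ act independently, so Lemma~\ref{lem:crit} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{An algebra with no action}

Etingof and Negron observed that skew primitives always act on a central simple division algebra by skew commutators \cite[Section 6]{EN}. This has a consequence which we have not seen recorded.

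\begin{proposition}
If $B(V)\rtimes G$ acts inner faithfully on a central simple division algebra $Q$, then $(q_{ij}q_{ji})^{N_iN_j}=1$ for all $i,j$.
\end{proposition}

\begin{proof}
Let $F$ be the field of $G$-invariants in the center, so that $Q$ is finite over $F$. For $f\in F$, comparing $x_i\cdot(fa)$ with $x_i\cdot(af)$ gives $(x_i\cdot f)a=(g_i\cdot a)(x_i\cdot f)$. Taking $a=x_i\cdot f$ gives $(1-q_{ii})(x_i\cdot f)^2=0$. So $x_i$ is an $F$-linear derivation from $Q$ to the bimodule $Q$ with left action twisted by $g_i$.

Since $Q$ is separable over $F$, this derivation is inner: $x_i=[c_i,-]$ for some $c_i\in Q$. After averaging over $G$ we may assume that $g\cdot c_i=\chi_i(g)c_i$. We have $c_i\ne0$, because $x_i$ generates a nonzero Hopf ideal.

As $x_i^{N_i}=0$ in $B(V)$, equation \eqref{eq:power} shows that $u_i=c_i^{N_i}$ satisfies $u_ia=(g_i^{N_i}\cdot a)u_i$ for all $a\in Q$. Hence
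\[
u_iu_j=q_{ij}^{N_iN_j}u_ju_i=(q_{ij}q_{ji})^{N_iN_j}u_iu_j ,
\]
and $u_iu_j\neq0$.
\end{proof}

For example, let $G=\langle g\rangle$ have order $6$, and let $\omega$ be a primitive cube root of unity. Take $g_1=g^3$, $g_2=g$, $\chi_1(g)=-\omega$ and $\chi_2(g)=-1$. Then $q_{11}=q_{22}=-1$ and $q_{12}q_{21}=\omega$. The Nichols algebra is of super type $\mathfrak{sl}(2|1)$ and has dimension $12$ \cite{AA}. Since $\omega^4\neq1$, the $72$-dimensional Hopf algebra $B(V)\rtimes G$ has no inner faithful action on any central simple division algebra. So the question of whether every finite-dimensional Hopf algebra has such an action \cite{CE,EN} has a negative answer.

\end{document}
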